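\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\title{Multivariate Poisson and Poisson process approximations with optimal Stein factors in the Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

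\begin{document}
\maketitle

\begin{abstract}
We determine the Stein factors for multivariate Poisson approximation in the Wasserstein distance. Under the hypotheses of a theorem of Pianoforte and Turin, which contains no such factors, we find the best possible coefficient of every error term, for every dimension and mean vector. For couplings of the whole vector we prove a dimension-free bound in terms of a matrix seminorm. This bound gains from a large total mean even when all individual means are small. A converse shows that the seminorm is optimal up to the factor $40$ on every symmetric matrix. We also prove that the distance $d_\pi$ between point processes is equivalent to the Kantorovich--Rubinstein distance, which answers a question of the same authors. As applications, we obtain two-sided bounds for sums of independent Bernoulli random vectors and for the corresponding point processes, and improved bounds under local dependence.
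\end{abstract}

\section{Introduction and main results}

Consider an integrable random vector $\bX=(X_1,\dots,X_d)$ in $\N_0^d$ and a vector $\bP$ of independent Poisson variables with means $\lambda=(\lambda_1,\dots,\lambda_d)\in[0,\infty)^d$. We look for optimal bounds on
\[
d_W(\bX,\bP)=\sup_{g\in\lip^d(1)}\big|\E g(\bX)-\E g(\bP)\big|,
\]
where $\lip^d(1)$ consists of the functions on $\N_0^d$ that are $1$-Lipschitz for the norm $|\cdot|_1$. Equivalently, $|\Delta_jg|\le1$ for all $j$, where $\Delta_jg(x)=g(x+e_j)-g(x)$. We write $x_{1:i}=(x_1,\dots,x_i)$ and $\Delta^2g=(\Delta_i\Delta_jg)_{i,j}$.

Much of the strength of the Chen--Stein method comes from Stein factors, which decay as the mean grows. Multivariate bounds with such factors are known for the total variation distance \cite{Bar88,Bar05,Roos99,Roos17}. For the Wasserstein distance they are known when $d=1$ \cite{BX,PS}. The multivariate result of Pianoforte and Turin \cite[Theorem 1.1]{PT} reads as follows. For each $i$, take a random vector $\bZ^{(i)}$ in $\Z^i$ on the probability space of $\bX$, and put
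\begin{equation}\label{eq:q}
q^{(i)}_m=m_i\P(X_{1:i}=m)-\lambda_i\P\big(X_{1:i}+\bZ^{(i)}=m-e_i\big),\qquad Q_i=\sum_m|q^{(i)}_m|,
\end{equation}
where $m$ ranges over $\N_0^i$ with $m_i\ne0$. Then
\begin{equation}\label{eq:PT}
d_W(\bX,\bP)\le\sum_{i=1}^d\Big(\lambda_i\E|Z_i^{(i)}|+2\lambda_i\sum_{j<i}\E|Z_j^{(i)}|+Q_i\Big).
\end{equation}
There is no decaying factor here, nor in the related Kantorovich--Rubinstein bounds for point processes in \cite{BSY,DST}.

Our first result identifies the correct coefficients in \eqref{eq:PT}. For a Poisson variable $P_\theta$ with mean $\theta$, let $f_u:\N_0\to\R$ solve
\begin{equation}\label{eq:stein1}
\theta f_u(k)-kf_u(k-1)=u(k)-\E u(P_\theta),\qquad k\in\N_0 ,
\end{equation}
and set
\[
\alpha(\theta)=\sup_{u\in\lip^1(1),\,k\ge0}|f_u(k+1)-f_u(k)|,\qquad
\beta(\theta)=\sup_{|u|\le1,\,k\ge0}|f_u(k)|.
\]
It is known (\cite[Theorem 1.1]{BX} and \cite{BHJ}; see also \cite[Section 2]{PS}) that $|f_u|\le1$ for $u\in\lip^1(1)$, and that
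\[
\alpha(\theta)\le\min\{1,1.1437\,\theta^{-1/2}\},\qquad \beta(\theta)\le2\min\{1,\theta^{-1/2}\}.
\]

\begin{theorem}\label{thm:1}
Let $\bZ^{(i)}$ and $Q_i$ be as in \eqref{eq:q}, and let $E_i=\{X_{1:i}+\bZ^{(i)}\in\N_0^i\}$.

\emph{(a)} We have
\begin{multline*}
d_W(\bX,\bP)\le\sum_{i=1}^d\bigg(\lambda_i\E\Big[\I_{E_i}\min\Big\{2,\ \alpha(\lambda_i)|Z^{(i)}_i|+\beta(\lambda_i)\sum_{j<i}|Z^{(i)}_j|\Big\}\Big]\\
+\lambda_i\P(E_i^c)+Q_i\bigg).
\end{multline*}

\emph{(b)} Fix $\lambda\in(0,\infty)^d$. Suppose that $a_{ij},b_i\in[0,\infty)$ satisfy
\[
d_W(\bX,\bP)\le\sum_{i=1}^d\Big(\lambda_i\sum_{j\le i}a_{ij}\E|Z_j^{(i)}|+b_iQ_i\Big)
\]
for all $\bX$ and $\bZ^{(1)},\dots,\bZ^{(d)}$ with $\P(E_1)=\dots=\P(E_d)=1$. Then $a_{ii}\ge\alpha(\lambda_i)$, $a_{ij}\ge\beta(\lambda_i)$ for $j<i$, and $b_i\ge1$.
\end{theorem}

Since $\bZ^{(i)}\ne0$ on $E_i^c$, the bound in (a) never exceeds \eqref{eq:PT}. For exact size bias couplings $\P(E_i)=1$, and the coefficients of order $\lambda_i$ become coefficients of order $\sqrt{\lambda_i}$ when $\lambda_i$ is large. In \cite[Theorem 2.6]{NZ} the coefficient of $\E|Z_i^{(i)}|$ is stated as $\min\{1,\lambda_i\}$. That is the factor for indicator test functions, and it is not valid in $d_W$ for large $\lambda_i$. For a binomial variable with parameters $n$ and $p$ it would give $d_W\le p$, while Theorem~\ref{thm:ber} shows that the order is $p\sqrt{np}$ for $np\ge1$.

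Theorem~\ref{thm:1} gains little when the mass is spread over many coordinates with small means, as happens for point processes. By part (b), no change of coefficients can repair this. We therefore couple all $d$ coordinates and measure the error terms jointly. For $d\times d$ matrices we write $\langle A,M\rangle=\sum_{i,j}A_{ij}M_{ij}$.

\begin{definition}
Let $\cM_\lambda$ be the set of symmetric $d\times d$ matrices $M$ such that
\[
|M_{ij}|\le1\quad\text{and}\quad\sum_{l=1}^d\lambda_lM_{il}^2\le2\qquad\text{for all }i,j.
\]
For a $d\times d$ matrix $A$, define the seminorm $\|A\|_\lambda=\max_{M\in\cM_\lambda}\langle A,M\rangle$.
\end{definition}

Put $\kappa_{ij}=\min\{1,\sqrt{2/\max\{\lambda_i,\lambda_j\}}\}$. The definition and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:normbounds}
\|A\|_\lambda\le\sum_{i,j}\kappa_{ij}|A_{ij}|
\qquad\text{and}\qquad
\|A\|_\lambda\le\sum_i\Big(2\sum_j\frac{A_{ij}^2}{\lambda_j}\Big)^{1/2},
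\end{equation}
the latter for positive means. If $A_{ij}=\lambda_i\lambda_j/|\lambda|_1^2$, then $\|A\|_\lambda=\min\{1,\sqrt{2/|\lambda|_1}\}$. So the seminorm can decay with the total mean, whatever the dimension.

Write $\cS_if(x)=x_if(x-e_i)-\lambda_if(x)$. We call summable functions $K:\N_0^d\to\R^{d\times d}$ and $q:\N_0^d\to\R^d$ a \emph{Stein pair} for $\bX$ if, for all $i$ and all bounded $f$,
\begin{equation}\label{eq:pair}
\E\,\cS_if(\bX)=\sum_{x\in\N_0^d}\Big(\sum_{j=1}^dK_{ij}(x)\Delta_jf(x)+q_i(x)f(x)\Big).
\end{equation}
This is a multivariate form, with an error term, of the covariance identities in \cite{CPU}.

Approximate size bias couplings of the whole vector always yield a Stein pair. Let $\bZ^{(i)}$ be integrable with $\bX+\bZ^{(i)}\in\N_0^d$, and put
\begin{equation}\label{eq:qfull}
q_i(x)=(x_i+1)\P(\bX=x+e_i)-\lambda_i\P(\bX+\bZ^{(i)}=x).
\end{equation}
Join $\bX$ to $\bX+\bZ^{(i)}$ by a shortest lattice path, possibly chosen at random. Let $K_{ij}(x)$ be $\lambda_i$ times the expected signed number of crossings of the edge from $x$ to $x+e_j$. Telescoping along the path proves \eqref{eq:pair}, and $\sum_x|K_{ij}(x)|\le\lambda_i\E|Z_j^{(i)}|$.

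Our main result is the following. Throughout, $\mu(x)=\P(\bP=x)$.

\begin{theorem}\label{thm:2}
\emph{(a)} For every Stein pair $(K,q)$ for $\bX$,
\[
d_W(\bX,\bP)\le\sum_{x}\big(\|K(x)\|_\lambda+|q(x)|_1\big).
\]

\emph{(b)} Let $\lambda\in(0,\infty)^d$. For every Stein pair and every $d\times d$ matrix $A$,
\[
\tfrac1{40}\|A\|_\lambda-R\le d_W(\bX,\bP)\le\|A\|_\lambda+R,
\]
where $R=\sum_x\big(\|K(x)-\mu(x)A\|_\lambda+|q(x)|_1\big)$.

\emph{(c)} Fix $\lambda\in(0,\infty)^d$. Suppose that a seminorm $N$ and a finite constant $C$ satisfy $d_W(\bX,\bP)\le\sum_x(N(K(x))+C|q(x)|_1)$ for all $\bX$ and all Stein pairs. Then $N(A)\ge\frac1{40}\|A\|_\lambda$ for every symmetric matrix $A$.
\end{theorem}

Thus $\|\cdot\|_\lambda$ is the multivariate Stein factor for $d_W$, up to a constant that depends on neither $d$ nor $\lambda$. We do not claim that $40$ is the best such constant. For the couplings in \eqref{eq:qfull}, part (a) and \eqref{eq:normbounds} give in particular
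\[
d_W(\bX,\bP)\le\sum_{i,j=1}^d\kappa_{ij}\,\lambda_i\E|Z_j^{(i)}|+\sum_x|q(x)|_1 ,
\]
where each factor is governed by the larger of the two means involved.

We turn to point processes $\xi,\zeta$ with finite intensity measures on a measurable space $\X$. The distance introduced in \cite{PT} is
\[
d_\pi(\xi,\zeta)=\sup d_W\big((\xi(A_1),\dots,\xi(A_d)),(\zeta(A_1),\dots,\zeta(A_d))\big),
\]
with the supremum over all $d$ and all disjoint measurable sets $A_1,\dots,A_d$. No constant above depends on $d$, so our bounds pass to $d_\pi$ by taking suprema. The Kantorovich--Rubinstein distance $d_{KR}$ of \cite{DST} is the optimal transport cost for the cost function $\sup_B|\nu(B)-\nu'(B)|$ on counting measures. Pianoforte and Turin proved $d_\pi\le2d_{KR}$ on locally compact second countable Hausdorff spaces, and asked whether the two distances are equivalent. They are.

\begin{theorem}\label{thm:3}
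Let $\X$ be a standard Borel space. Then $d_\pi(\xi,\zeta)$ is the minimum of $\E\,|\xi'-\zeta'|(\X)$ over all couplings $(\xi',\zeta')$ of $\xi$ and $\zeta$. Consequently,
\[
d_{KR}(\xi,\zeta)\le d_\pi(\xi,\zeta)\le2\,d_{KR}(\xi,\zeta).
\]
\end{theorem}

In Subsection~\ref{sec:ind} we apply Theorem~\ref{thm:2} to sums of independent Bernoulli vectors with success probabilities at most $1/2$. Whenever such a sum is close to $\bP$ in total variation, we determine $d_W$ up to universal constants. This is a multivariate Wasserstein counterpart of the two-sided estimate of Barbour and Hall \cite{BH}. Outside that regime our upper and lower bounds differ by a factor of order $\log(2d)$, which we have not been able to remove. Subsections~\ref{sec:loc} and~\ref{sec:pp} treat local dependence and point processes.

The proof of Theorem~\ref{thm:1} combines the coordinatewise decomposition of \cite{PT} with perturbations of the Poisson law in the spirit of R\"ollin \cite{Rol}. The upper bound in Theorem~\ref{thm:2} uses the generator method of Barbour \cite{Bar88}. The main step is the lower bound. For it we turn a quadratic form into a Lipschitz function, one coordinate at a time, with no loss depending on the dimension. Prescribing coefficients by truncation is an idea familiar from \cite{dLKK}. Our truncations contract differences because they preserve order and means, as in \cite{CT}.

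Section~\ref{sec:proofs} contains the proofs of the three theorems, and Section~\ref{sec:app} the applications.

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
(a) Fix $g\in\lip^d(1)$ and let $g_i(x_{1:i})=\E g(x_{1:i},P_{i+1},\dots,P_d)$ for $0\le i\le d$. For $x\in\N_0^i$, put $F_i(x)=f_u(x_i)$, where $u=g_i(x_{1:i-1},\cdot)$ and $\theta=\lambda_i$ in \eqref{eq:stein1}. Set $F_i=0$ on $\Z^i\setminus\N_0^i$. Then $g_{i-1}-g_i=\cS_iF_i$ on $\N_0^i$. Summing over $i$ and using \eqref{eq:q}, we get
\begin{multline*}
\E g(\bP)-\E g(\bX)\\
=\sum_{i=1}^d\Big(\lambda_i\E\big[F_i(X_{1:i}+\bZ^{(i)})-F_i(X_{1:i})\big]+\sum_mq_m^{(i)}F_i(m-e_i)\Big).
\end{multline*}
On $\N_0^i$ we have $|F_i|\le1$ and $|\Delta_iF_i|\le\alpha(\lambda_i)$. For $j<i$, linearity gives $\Delta_jF_i(x)=f_v(x_i)$ with $v=\Delta_jg_i(x_{1:i-1},\cdot)$. Since $|v|\le1$, it follows that $|\Delta_jF_i|\le\beta(\lambda_i)$. On $E_i$, a shortest path from $X_{1:i}$ to $X_{1:i}+\bZ^{(i)}$ stays in $\N_0^i$, so the increment of $F_i$ is bounded by the minimum in the statement. On $E_i^c$ it is bounded by $1$.

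(b) Fix $i$ and $k\in\N_0$, let $\mu_l$ be the law of $P_l$, and define the signed measure
\[
\nu_k(m)=\frac{\mu_i(m)\big(\I\{m>k\}-\P(P_i>k)\big)}{\lambda_i\mu_i(k)},\qquad m\in\N_0.
\]
It has total mass zero, $\nu_k/\mu_i$ is bounded, and
\begin{equation}\label{eq:nu}
(m+1)\nu_k(m+1)-\lambda_i\nu_k(m)=\I\{m=k\}.
\end{equation}
By \eqref{eq:stein1} and \eqref{eq:nu}, $\sum_mu(m)\nu_k(m)=-f_u(k)$ for Lipschitz $u$.

We give three examples, with $\eps>0$ small. In each, the coordinates not mentioned are independent Poisson variables with the means $\lambda_l$, independent of everything else. We take $\bZ^{(l)}=0$ for $l\ne i$, so that $Q_l=0$ for $l\neq i$.

First let $X_i$ have law $\mu_i+\eps\nu_k$, and let $\bZ^{(i)}=0$. Then $Q_i=\eps$ by \eqref{eq:nu}. Also $\E X_i-\lambda_i=\eps$, because $f_u=-1$ for $u(m)=m$. Hence $b_i\ge1$.

Next let $X_i$ have law $\mu_i+\eps(\nu_{k+1}-\nu_k)$. Put $\bZ^{(i)}=e_i$ on a subevent of $\{X_i=k\}$ of probability $\eps/\lambda_i$, and $\bZ^{(i)}=0$ elsewhere. By \eqref{eq:nu}, $Q_i=0$. Testing with $u(x_i)$ gives $a_{ii}\ge|f_u(k+1)-f_u(k)|$ for every $u\in\lip^1(1)$.

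Finally, for $j<i$, let $(X_j,X_i)$ have law $\mu_j\otimes\mu_i+\eps(\delta_1-\delta_0)\otimes\nu_k$. Put $\bZ^{(i)}=e_j$ on a subevent of $\{X_j=0,X_i=k\}$ of probability $\eps/\lambda_i$, and $\bZ^{(i)}=0$ elsewhere. Again $Q_i=0$. If $|u|\le1$, then $g(x)=(\I\{x_j\ge1\}-\frac12)u(x_i)$ belongs to $\lip^d(1)$, and $\E g(\bX)-\E g(\bP)=-\eps f_u(k)$. Hence $a_{ij}\ge|f_u(k)|$.

Taking suprema over $u$ and $k$ proves (b).
\end{proof}

For $s\in[0,1]$ and $x\in\N_0^d$, let $x^{(s)}$ have independent $\mathrm{Bin}(x_i,s)$ components. Let $\bP'$ be an independent Poisson vector with mean $(1-s)\lambda$, and put $T_sg(x)=\E g(x^{(s)}+\bP')$. These operators leave $\mu$ invariant and satisfy $T_sT_t=T_{st}$ and $\Delta_jT_s=sT_s\Delta_j$. For $g$ of at most polynomial growth, define
\begin{equation}\label{eq:H}
f_i=\int_0^1T_s\Delta_ig\,ds,\qquad H_{ij}=\Delta_jf_i=\int_0^1s\,T_s\Delta_i\Delta_jg\,ds .
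\end{equation}

\begin{lemma}\label{lem:stein}
We have $g-\E g(\bP)=\sum_i\cS_if_i$ and
\begin{equation}\label{eq:row}
\Big(\sum_j\lambda_jH_{ij}(x)^2\Big)^{1/2}\le\int_0^1\frac{s}{\sqrt{1-s}}\,\Big(T_s\big[(\Delta_ig)^2\big](x)\Big)^{1/2}ds .
\end{equation}
If $g\in\lip^d(1)$, then $|f_i|\le1$ and $H(x)\in\cM_\lambda$ for every $x$.
\end{lemma}

\begin{proof}
Differentiating the binomial and Poisson weights gives $\frac{d}{ds}T_sg=\sum_i\cS_iT_s\Delta_ig$. Since $T_1g=g$ and $T_0g=\E g(\bP)$, the first claim follows.

Let $\lambda'=(1-s)\lambda$. For $u$ of polynomial growth, $\lambda_j'\E\Delta_ju(\bP')=\E[(P_j'-\lambda_j')u(\bP')]$. The variables $P_j'-\lambda_j'$ are orthogonal with variances $\lambda_j'$, so Bessel's inequality gives
\[
\sum_j\lambda_j'\big(\E\Delta_ju(\bP')\big)^2\le\E u(\bP')^2.
\]
Apply this to $u=\Delta_ig(x^{(s)}+\cdot)$, conditionally on $x^{(s)}$. The inequalities of Jensen and Minkowski then yield \eqref{eq:row}.

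If $g\in\lip^d(1)$, then $|f_i|\le1$. Also $|\Delta_i\Delta_jg|\le2$, so $|H_{ij}|\le1$. The right side of \eqref{eq:row} is at most $4/3<\sqrt2$, and $H$ is symmetric.
\end{proof}

For the lower bound we need Lipschitz functions with a nearly prescribed mean Hessian. We construct them first on the discrete cube. Let $\omega_1,\dots,\omega_n$ be independent Bernoulli variables with means $r_a\in(0,1)$ and variances $v_a$. For $G:\{0,1\}^n\to\R$, let $D_aG$ be the value of $G$ at $\omega_a=1$ minus its value at $\omega_a=0$. Let $\E_a$ denote integration over $\omega_a$, so that $G-\E_aG=(\omega_a-r_a)D_aG$.

\begin{lemma}\label{lem:cube}
Let $(M_{ab})_{a\ne b}$ be symmetric, with $|M_{ab}|\le1$ and $\sum_{b\ne a}r_bM_{ab}^2\le2$ for all $a$. There is a function $G$ with $|D_aG|\le10$ for all $a$, such that the numbers $e_{ab}=M_{ab}-\E D_aD_bG$, $a\ne b$, satisfy
\[
|e_{ab}|\le\tfrac12\qquad\text{and}\qquad\sum_{b\ne a}v_be_{ab}^2\le\tfrac12 .
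\]
\end{lemma}

\begin{proof}
Let $\phi(t)=\mathrm{sgn}(t)(|t|-10)_+$. This function is nondecreasing and $1$-Lipschitz, and $|\phi(t)|\le t^2/40$. Start from
\[
G_0=\sum_{a<b}M_{ab}(\omega_a-r_a)(\omega_b-r_b),
\]
and for $a=1,\dots,n$ put
\[
U_a=D_aG_{a-1},\qquad G_a=G_{a-1}-(\omega_a-r_a)\phi(U_a).
\]
We show that $G=G_n$ has the required properties.

\emph{The effect of one step.} We have $D_aG_a=U_a-\phi(U_a)$, which is $U_a$ clipped to $[-10,10]$. For $b\ne a$, let $c_{ab}=D_b\phi(U_a)/D_bU_a$, with $c_{ab}=0$ if the denominator vanishes. Then $c_{ab}\in[0,1]$, and $c_{ab}$ depends on neither $\omega_a$ nor $\omega_b$. Since $D_bU_a=D_aD_bG_{a-1}$,
\begin{equation}\label{eq:avg}
D_bG_a=(1-c_{ab})\,D_bG_{a-1}+c_{ab}\,\E_aD_bG_{a-1}.
\end{equation}
So later steps preserve the bound obtained by clipping, and $|D_bG_n|\le10$ for all $b$. Moreover, \eqref{eq:avg} gives, for convex $\Psi$ and $b\neq a$,
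\begin{equation}\label{eq:convex}
\E_a\Psi(D_bG_a)\le\E_a\Psi(D_bG_{a-1}).
\end{equation}
It also shows that step $a$ multiplies $D_bG_{a-1}-\E_aD_bG_{a-1}$ by $1-c_{ab}$. As $1-(1-c)^2\ge c$ on $[0,1]$,
\begin{equation}\label{eq:diss}
\E(D_bG_{a-1})^2-\E(D_bG_a)^2\ge v_a\,\E\big[c_{ab}(D_aD_bG_{a-1})^2\big].
\end{equation}

\emph{Moments.} The variable $D_aG_0=\sum_{b\ne a}M_{ab}(\omega_b-r_b)$ has second moment at most $2$ and fourth moment at most $2+3\cdot2^2=14$. Its conditional second moment given any one $\omega_b$ is at most $3$. By \eqref{eq:convex}, the first two bounds persist in the steps before step $a$. So does the conditional bound, except possibly at step $b$. There \eqref{eq:avg} gives $(D_aG_b)^2\le(D_aG_{b-1})^2+\E_b(D_aG_{b-1})^2$, which adds at most $2$. Hence
\begin{equation}\label{eq:mom}
\E U_a^4\le14,\qquad\E[U_a^2\mid\omega_b]\le5\quad(b\ne a).
\end{equation}

\emph{The error.} We have $D_aD_bG_0=M_{ab}$. A step $l\notin\{a,b\}$ does not change the mean of the mixed difference $D_aD_b$, since $\phi(U_l)$ does not depend on $\omega_l$. Therefore
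\[
e_{ab}=B_{ab}+B_{ba},\qquad B_{ab}=\E D_b\phi(U_a)=\E\big[c_{ab}D_aD_bG_{a-1}\big].
\]
By \eqref{eq:mom}, $|B_{ab}|\le2\cdot5/40=1/4$, so $|e_{ab}|\le1/2$. Since $v_bB_{ab}=\E[(\omega_b-r_b)\phi(U_a)]$, Bessel's inequality bounds the rows of $B$:
\[
\sum_{b\ne a}v_bB_{ab}^2\le\E\phi(U_a)^2\le\frac{14}{40^2}<\frac1{100}.
\]
For the columns, note that $c_{ab}=0$ unless $|U_a|>10$ for at least one of the two values of $\omega_b$. Thus $\E c_{ab}\le2\cdot5/10^2=1/10$ by \eqref{eq:mom}. The Cauchy--Schwarz inequality and \eqref{eq:diss} give
\[
\sum_{a\ne b}v_aB_{ab}^2\le\frac1{10}\sum_{a\ne b}\big(\E(D_bG_{a-1})^2-\E(D_bG_a)^2\big)\le\frac1{10}\E(D_bG_0)^2\le\frac15 .
\]
The sum telescopes because the omitted step $b$ does not increase the second moment either. Altogether, $\sum_{b\ne a}v_be_{ab}^2\le2(\frac1{100}+\frac15)<\frac12$.
\end{proof}

\begin{proposition}\label{prop:test}
Let $\lambda\in(0,\infty)^d$. For every $d\times d$ matrix $A$ there is $g\in\lip^d(1)$ with $\langle A,\E\Delta^2g(\bP)\rangle\ge\frac1{20}\|A\|_\lambda$.
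\end{proposition}

\begin{proof}
Choose $M\in\cM_\lambda$ with $\langle A,M\rangle=\|A\|_\lambda$. For a large integer $N$, apply Lemma~\ref{lem:cube} to $d$ blocks of $N$ coordinates each. Take $r_a=\lambda_i/N$ and $M_{ab}=M_{ij}$ for distinct $a$ in block $i$ and $b$ in block $j$.

By convexity, the conclusions of the lemma survive averaging $G$ over all permutations within the blocks. We may therefore assume that $G$ is a function $g_N$ of the vector of block sums, with $g_N(0)=0$. Then $g_N$ is $10$-Lipschitz on $\{0,\dots,N\}^d$. For $a,b$ as above,
\[
\E D_aD_bG=\E\Delta_i\Delta_jg_N(\mathbf S_N^{ij}),
\]
where $\mathbf S_N^{ij}$ is the vector of block sums with $\omega_a$ and $\omega_b$ left out.

As $N\to\infty$, the law of $\mathbf S_N^{ij}$ tends to $\mu$ in total variation, and the sum of the $v_b$ over block $j$ tends to $\lambda_j$. Along a subsequence, $g_N$ converges pointwise to a $10$-Lipschitz function $g_\infty$. The second differences are uniformly bounded, so we may pass to the limit and obtain $M-\E\Delta^2g_\infty(\bP)\in\frac12\cM_\lambda$. Hence $\langle A,\E\Delta^2g_\infty(\bP)\rangle\ge\frac12\|A\|_\lambda$, and we take $g=g_\infty/10$.
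\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $g\in\lip^d(1)$, Lemma~\ref{lem:stein} and \eqref{eq:pair} give
\begin{equation}\label{eq:id}
\E g(\bX)-\E g(\bP)=\sum_x\Big(\langle K(x),H(x)\rangle+\sum_iq_i(x)f_i(x)\Big),
\end{equation}
with $H(x)\in\cM_\lambda$ and $|f_i|\le1$. This proves (a), and the upper bound in (b) follows by the triangle inequality.

By \eqref{eq:H} and the invariance of $\mu$, we have $\E H(\bP)=\frac12\E\Delta^2g(\bP)$. So \eqref{eq:id} differs from $\frac12\langle A,\E\Delta^2g(\bP)\rangle$ by at most $R$. Proposition~\ref{prop:test} now gives the lower bound in (b).

For (c), let $A$ be symmetric. Define a signed measure $\sigma$ on $\N_0^d$ by
\[
\sum_xf(x)\sigma(x)=\tfrac12\langle A,\E\Delta^2f(\bP)\rangle .
\]
It has total mass zero and finite moments. Since $\Delta_j\cS_if=\cS_i\Delta_jf+\I\{i=j\}f$ and $\E\cS_if(\bP)=0$, we have
\[
\sum_x\sigma(x)\cS_if(x)=\sum_jA_{ij}\E\Delta_jf(\bP).
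\]
Given $\delta>0$, choose a finitely supported $\sigma'$ of total mass zero such that $\tau=\sigma'-\sigma$ satisfies $\sum_x(|x|_1+|\lambda|_1)|\tau(x)|\le\delta$. For small $\eps>0$, $\mu+\eps\sigma'$ is a probability law. A vector with this law has the Stein pair
\[
K(x)=\eps\mu(x)A,\qquad q_i(x)=\eps\big((x_i+1)\tau(x+e_i)-\lambda_i\tau(x)\big),
\]
and $\sum_x|q(x)|_1\le\eps\delta$. Part (b), applied to $\eps A$, gives $\frac1{40}\|A\|_\lambda-\delta\le N(A)+C\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
For disjoint sets, $\sum_i|\nu(A_i)-\nu'(A_i)|\le|\nu-\nu'|(\X)$. Hence $d_\pi(\xi,\zeta)\le\E|\xi'-\zeta'|(\X)$ for every coupling.

For the converse, take a refining sequence of finite measurable partitions $\mathcal P_n$ that separates the points of $\X$. For a finite counting measure $\nu$, let $V_n(\nu)=(\nu(A))_{A\in\mathcal P_n}$. Then
\begin{equation}\label{eq:mono}
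|V_n(\nu)-V_n(\nu')|_1\uparrow|\nu-\nu'|(\X).
\end{equation}
The map $V=(V_n)_{n\ge1}$ is a measurable injection from the standard Borel space of finite counting measures into the Polish space $\prod_n\N_0^{\mathcal P_n}$. It is therefore a Borel isomorphism onto its image.

By Kantorovich duality \cite[Theorem 5.10]{Vil}, $V_n(\xi)$ and $V_n(\zeta)$ have a coupling with expected $|\cdot|_1$-distance at most $d_\pi(\xi,\zeta)$. Using conditional distributions, extend it to a coupling $\Pi_n$ of $V(\xi)$ and $V(\zeta)$. The $\Pi_n$ have fixed marginals, so a subsequence converges weakly to a coupling $\Pi$.

The function $c_m(v,v')=|v_m-v_m'|_1$ is continuous and nonnegative, and $\int c_m\,d\Pi_n\le d_\pi(\xi,\zeta)$ for $n\ge m$ by \eqref{eq:mono}. Thus $\int c_m\,d\Pi\le d_\pi(\xi,\zeta)$ for all $m$. By monotone convergence, the coupling of $\xi$ and $\zeta$ corresponding to $\Pi$ has cost at most $d_\pi(\xi,\zeta)$.

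The last claim holds because $\sup_B|\nu(B)-\nu'(B)|$ lies between $\frac12|\nu-\nu'|(\X)$ and $|\nu-\nu'|(\X)$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Sums of independent Bernoulli random vectors}\label{sec:ind}

Let $\bY^{(1)},\dots,\bY^{(n)}$ take values in $\{0,e_1,\dots,e_d\}$, with $\P(\bY^{(k)}=e_j)=p_{k,j}$. Put
\[
\bX=\sum_k\bY^{(k)},\qquad\lambda_j=\sum_kp_{k,j},\qquad p_k=\sum_jp_{k,j},\qquad\bar p=\max_kp_k .
\]
After deleting coordinates that vanish identically, we may assume that all $\lambda_j>0$. In this subsection the summands are independent. Then $\mathrm{diag}(\lambda)-\mathrm{Cov}(\bX)$ is the matrix
\[
\Gamma=\sum_k\Gamma^{(k)},\qquad\Gamma^{(k)}_{ij}=p_{k,i}p_{k,j}.
\]

\begin{theorem}\label{thm:ber}
There is a universal constant $c>0$ such that the following hold.

\emph{(a)} We have
\[
d_W(\bX,\bP)\le\sum_{k=1}^np_k\min\Big\{p_k,\Big(2\sum_j\frac{p_{k,j}^2}{\lambda_j}\Big)^{1/2}\Big\},
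\]
and, if $\bar p<1$, also $d_W(\bX,\bP)\le(1-\bar p)^{-1/2}\|\Gamma\|_\lambda$.

\emph{(b)} If $d_{TV}(\bX,\bP)\le1/200$, then $d_W(\bX,\bP)\ge c\|\Gamma\|_\lambda$. In all cases, $d_W(\bX,\bP)\ge c\min\{1,\|\Gamma\|_\lambda\}$.

\emph{(c)} In all cases, $d_W(\bX,\bP)\ge c\|\Gamma\|_\lambda/\log(2d)$.
\end{theorem}

The bound of \cite[Corollary 3.2]{PT} is $\sum_kp_k^2$. The quantity $\sum_jp_{k,j}^2/\lambda_j$ also appears in the total variation bounds of \cite{Bar88,Roos99}. For identically distributed summands with $p_k=p$, we have $\|\Gamma\|_\lambda=np^2\min\{1,\sqrt{2/(np)}\}$ in every dimension, compared with $np^2$.

\begin{proof}[Proof of Theorem~\ref{thm:ber}]
For $s\in(0,1]$, let $\bX_s=\sum_k\bY_s^{(k)}+\bP'$. Here the $\bY_s^{(k)}$ are independent Bernoulli vectors with probabilities $sp_{k,j}$, and $\bP'$ is an independent Poisson vector with mean $(1-s)\lambda$. Then $\E g(\bX_s)=\E T_sg(\bX)$, and hence
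\begin{equation}\label{eq:thin}
d_W(\bX_s,\bP)\le s\,d_W(\bX,\bP),\qquad d_{TV}(\bX_s,\bP)\le d_{TV}(\bX,\bP).
\end{equation}
For $f$ of at most polynomial growth, independence gives
\begin{align*}
\E\cS_if(\bX_s)&=-\sum_ksp_{k,i}\E\big[f(\bX_s)-f(\bX_s-\bY_s^{(k)})\big]\\
&=-s^2\sum_{k,j}\Gamma_{ij}^{(k)}\E\Delta_jf(\bX_s-\bY_s^{(k)}).
\end{align*}
So $\bX_s$ has the Stein pair $K_s(x)=-s^2\sum_k\Gamma^{(k)}\P(\bX_s-\bY_s^{(k)}=x)$, $q=0$. For $s=1$, Theorem~\ref{thm:2}(a) gives $d_W(\bX,\bP)\le\sum_k\|\Gamma^{(k)}\|_\lambda$. The first bound in (a) follows from \eqref{eq:normbounds}.

Now suppose that $s\bar p<1$. Put $\chi_k=\I\{\bY_s^{(k)}=0\}/(1-sp_k)$ and $\Theta_{ij}=\sum_k\Gamma_{ij}^{(k)}\chi_k/\Gamma_{ij}$, with $\Theta_{ij}=1$ if $\Gamma_{ij}=0$. Writing $\circ$ for the entrywise product, we have
\[
K_s(x)=-s^2\,\E\big[(\Gamma\circ\Theta)\I\{\bX_s=x\}\big].
\]
By Jensen's inequality,
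\[
\E\Theta_{ij}^2\le\frac1{1-s\bar p},\qquad\E(\Theta_{ij}-1)^2\le\frac{s\bar p}{1-s\bar p}.
\]

We use the following observation. Let $\Xi$ and $J$ be random symmetric matrices with $\E\Xi_{ij}^2\le\delta^2$ and $\big((\E J_{ij}^2)^{1/2}\big)_{i,j}\in\eps\cM_\lambda$. Then $\E[\Xi\circ J]\in\delta\eps\cM_\lambda$ by the Cauchy--Schwarz inequality, so
\begin{equation}\label{eq:schur}
\big|\E\langle\Gamma\circ\Xi,J\rangle\big|\le\delta\eps\|\Gamma\|_\lambda .
\end{equation}
Every random element $J$ of $\cM_\lambda$ satisfies the assumption with $\eps=1$. Choosing a maximizing matrix for each value of $\bX_s$, we deduce
\begin{equation}\label{eq:schur2}
\sum_x\big\|\E[(\Gamma\circ\Xi)\I\{\bX_s=x\}]\big\|_\lambda\le\delta\|\Gamma\|_\lambda .
\end{equation}
With $s=1$ and $\Xi=\Theta$, this proves the second bound in (a).

(b) Apply Theorem~\ref{thm:2}(b) to $\bX_s$ with $s=10^{-4}$ and $A=-s^2\Gamma$. By \eqref{eq:schur2} with $\Xi_{ij}=\Theta_{ij}-1$, and by \eqref{eq:thin},
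\[
R\le s^2\|\Gamma\|_\lambda\Big(\sqrt{s/(1-s)}+2d_{TV}(\bX,\bP)\Big)\le0.021\,s^2\|\Gamma\|_\lambda .
\]
Thus $s\,d_W(\bX,\bP)\ge0.004\,s^2\|\Gamma\|_\lambda$, which is the first claim. The second follows because $d_W\ge d_{TV}$.

(c) Take $s=1/2$, and choose $M\in\cM_\lambda$ with $\langle\Gamma,M\rangle=\|\Gamma\|_\lambda$. Let
\[
F(x)=\tfrac12(x-\lambda)^{\mathsf T}M(x-\lambda),\qquad V(x)=|M(x-\lambda)|_\infty .
\]
Comparing covariances gives $\E F(\bP)-\E F(\bX_s)=\frac12s^2\|\Gamma\|_\lambda$. The inequalities $1+y\le e^y$ and, for $|y|\le1$, $e^y-1-y\le y^2$ yield
\[
\E\exp\Big(\pm\sum_jM_{ij}(X_{t,j}-\lambda_j)\Big)\le\exp\Big(\sum_j\lambda_jM_{ij}^2\Big)\le e^2
\]
for all $t\in(0,1]$. Hence $\E e^{V(\bX_t)}\le2de^2$.

For $L\geq 2$, put $W=(V+2L+1)\I\{V>L-2\}$. Then $W^2\le C_1e^{V-L/2}$ with a universal constant $C_1$. So we can choose $L=C_2\log(2d)$, with $C_2$ universal, such that $\E W(\bX_t)^2\le1/16$ for all $t$. In particular, the set $\{V\le L\}$ is not empty.

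Since $F(x)-F(y)=(x-y)^{\mathsf T}M(\frac{x+y}2-\lambda)$, the function $F$ is $L$-Lipschitz on $\{V\le L\}$. Extend it from this set to an $L$-Lipschitz function $g$ on $\N_0^d$ \cite{McS}, and let $h=F-g$. The first and second differences of $h$ vanish where $V\le L-2$, and are bounded by $W$ in absolute value everywhere.

Let $H$ be the matrix \eqref{eq:H} associated with $h$. We have $\E T_t[W^2](\bX_s)=\E W(\bX_{st})^2\le1/16$. Therefore \eqref{eq:H}, \eqref{eq:row} and Minkowski's inequality show that $\big((\E H_{ij}(\bX_s)^2)^{1/2}\big)_{i,j}\in\frac14\cM_\lambda$. Identity \eqref{eq:id} holds for $h$ and $\bX_s$, because \eqref{eq:pair} was verified above for polynomially growing $f$. By \eqref{eq:schur},
\[
|\E h(\bX_s)-\E h(\bP)|=s^2\big|\E\langle\Gamma\circ\Theta,H(\bX_s)\rangle\big|\le\tfrac{\sqrt2}4s^2\|\Gamma\|_\lambda .
\]
Together with \eqref{eq:thin}, this gives
\[
Ls\,d_W(\bX,\bP)\ge\E g(\bP)-\E g(\bX_s)\ge\tfrac18s^2\|\Gamma\|_\lambda .\qedhere
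\]
\end{proof}

\subsection{Sums of locally dependent Bernoulli random vectors}\label{sec:loc}

We keep the notation of the previous subsection but drop independence. Instead, suppose that each $k$ has a neighbourhood $N_k\ni k$ such that $\bY^{(k)}$ is independent of $(\bY^{(r)})_{r\notin N_k}$, as in \cite{AGG}. Define
\[
b_{ij}=\sum_{k=1}^n\Big(\sum_{r\in N_k}p_{k,i}p_{r,j}+\sum_{r\in N_k\setminus\{k\}}\P(\bY^{(k)}=e_i,\bY^{(r)}=e_j)\Big).
\]

\begin{theorem}\label{thm:loc}
We have $d_W(\bX,\bP)\le\sum_{i,j=1}^d\kappa_{ij}b_{ij}$.
\end{theorem}

For $m$-dependent vectors take $N_k=\{r:|r-k|\le m\}$. Then $\sum_{i,j}b_{ij}$ is already at most the bound in \cite[Theorem 3.1]{PT}, and each term now carries the factor $\kappa_{ij}\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $\mathbf V_k=\sum_{r\notin N_k}\bY^{(r)}$. As $\mathbf V_k$ is independent of $\bY^{(k)}$,
\[
\E\cS_if(\bX)=\sum_k\Big(\E\big[Y_i^{(k)}\big(f(\bX-\bY^{(k)})-f(\mathbf V_k)\big)\big]-p_{k,i}\E\big[f(\bX)-f(\mathbf V_k)\big]\Big).
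\]
Expand both differences by adding the vectors $\bY^{(r)}$ to $\mathbf V_k$ one at a time. This gives a Stein pair with $q=0$ and $\sum_x|K_{ij}(x)|\le b_{ij}$. Apply Theorem~\ref{thm:2}(a) and \eqref{eq:normbounds}.
\end{proof}

\subsection{Superpositions of Bernoulli point processes}\label{sec:pp}

Let $\xi=\xi_1+\dots+\xi_n$, where the $\xi_k$ are independent point processes on a measurable space $\X$ with $\xi_k(\X)\le1$. Assume that $\bar p=\max_k\E\xi_k(\X)<1$. Now let $\lambda$ denote the intensity measure of $\xi$, and let $\eta$ be a Poisson process with intensity measure $\lambda$. Write $\rho_k$ for the density of the intensity measure of $\xi_k$ with respect to $\lambda$. Put $\gamma(x,y)=\sum_k\rho_k(x)\rho_k(y)$ and
\[
\mathcal N=\sup_M\int_{\X^2}M\gamma\,d\lambda^2 ,
\]
where $M$ ranges over the symmetric measurable functions with $|M|\le1$ and $\int M(x,y)^2\lambda(dy)\le2$ for all $x$.

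\begin{corollary}
With the constant $c$ of Theorem~\ref{thm:ber},
\[
c\min\{1,\mathcal N\}\le d_\pi(\xi,\eta)\le(1-\bar p)^{-1/2}\mathcal N .
\]
If $\X$ is standard Borel, the same bounds hold for $d_{KR}(\xi,\eta)$, with $c/2$ in place of $c$.
\end{corollary}

\begin{proof}
Adding a coordinate cannot decrease $d_W$, so it suffices to consider finite partitions $(A_i)$ of $\X$. The corresponding vector of counts is a sum of independent Bernoulli vectors, with $\Gamma_{ij}=\int_{A_i\times A_j}\gamma\,d\lambda^2$. By Theorems~\ref{thm:ber} and~\ref{thm:3}, we only need to show that the supremum of the seminorms of these matrices is $\mathcal N$.

It is at most $\mathcal N$, because each matrix in $\cM_{(\lambda(A_i))}$ defines an admissible step function. Conversely, by Jensen's inequality, the averages of an admissible $M$ over the sets $A_i\times A_j$ form a matrix in $\cM_{(\lambda(A_i))}$. Its inner product with $\Gamma$ is $\sum_k\int M\,(\bar\rho_k\otimes\bar\rho_k)\,d\lambda^2$, where $\bar\rho_k$ is obtained by averaging $\rho_k$ over each cell. For a suitable partition, every $\bar\rho_k$ is arbitrarily close to $\rho_k$ in $L^1(\lambda)$, which gives the reverse inequality.
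\end{proof}

By the Cauchy--Schwarz inequality, $\mathcal N\le\int(2\int\gamma(x,y)^2\lambda(dy))^{1/2}\lambda(dx)$. If all points have the same location distribution, then
\[
\mathcal N=\min\Big\{1,\sqrt{2/\lambda(\X)}\Big\}\sum_k(\E\xi_k(\X))^2 .
\]
Thus a Stein factor in the total mass is available in both $d_\pi$ and $d_{KR}$.

\end{document}
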